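\documentclass[journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite,amsmath,amssymb,booktabs,framed}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\XX}{\mathcal{X}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corr}{Corollary}

\begin{document}
\title{Metric-Invariant Optimal Countermeasures for Information
Leakage from a Single Supporting Hyperplane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Khouzani and Malacaria proved that, when each output of a channel may
come from at most $k$ inputs, one channel minimises the leakage for all
symmetric, expansible, core-concave entropies at once. We give a short
proof of their theorem in full generality. The bound follows from one
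supporting hyperplane, whose coefficients are sorted and partly
averaged. The optimal channel is obtained by systematic sampling. The
proof uses no majorization, Schur-concavity, extreme points or
differentiability. The same argument shows that negative entries never
improve an unbiased sparsification for a convex permutation-invariant
divergence on $\RR^n$, as conjectured by Barnes et al.
\end{abstract}

\section{Introduction}

A system that handles a secret can protect it by behaving as it would
for several other secrets. Each added alternative costs resources, so
only a limited number can be kept plausible.

For example, a reader who wants one of $n$ medical leaflets from a
server may download a bundle that contains it. Downloading all $n$
reveals nothing, but suppose there is bandwidth for only $k$. The server
knows how popular each leaflet is, and will discount badly chosen
decoys. How should the bundle be drawn?

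One might expect the answer to depend on whether the server makes one
guess, makes many, or asks yes/no questions, since each ability leads to
a different entropy. Khouzani and Malacaria \cite{KM} showed that it
does not: a single rule is optimal for a broad class of entropies. Our
subject is a simpler proof of this fact.

\paragraph*{\textbf{Road-map and Contributions}}
Section~\ref{sec:model} sets up the problem.
Section~\ref{sec:analysis} states \cite[Theorem~1]{KM} and proves both
of its parts, including the optimality of \emph{every} channel that the
algorithm of \cite{KM} can return. The proof consists of two short
lemmas, and the only result it imports is that a concave function has a
supporting hyperplane at a relative interior point. The simplification
comes from bounding each posterior separately by one linear function,
whose average is the same for all channels.
Section~\ref{sec:signed} carries the argument over to vectors with
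negative entries, and Section~\ref{sec:numerics} displays the linear
function for three familiar entropies. The main proof depends on neither
of these two sections.

\paragraph*{\textbf{Literature Review}}
The theorem comes from \cite{KM} and its conference version
\cite{KM16}. More general design constraints are studied in
\cite{KM17,KM18} through convex programming and games. The proof in
\cite{KM} sorts all posteriors, merges them by Jensen's inequality,
shows by estimates of partial sums that the result majorizes a
distribution $\pi$, and invokes the theorem that symmetric concave
functions are Schur-concave. It obtains the channel from a description
of the extreme points of a polytope. We need none of these steps.

The closest work in method is that of Barnes et al.\ \cite{Barnes} on
unbiased sparsification. Applied to the random posterior, their
Theorem~1 yields the same optimum. They reduce to a finite-dimensional
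non-convex program, prove that suitable critical points of it are global
optima when the objective is smooth, and verify the critical point
conditions using Schur-convexity. Smoothness then has to be removed. For
smooth entropies, our coefficients are essentially their Lagrange
multipliers. What we add is a direct way to produce these coefficients
and to conclude from them, which dispenses with the program, the
critical point lemma, Schur-convexity and smoothness.

The vector $\pi$ also occurs in the $k$-support norm \cite{AFS} and in
Nikolov's duality argument for subdeterminant maximisation
\cite{Nikolov}. Both have been generalised by majorization
\cite{KTR,SK}, and Kim, Tawarmalani and Richard \cite{KTR} also
construct separating hyperplanes for the convex hull of the sparse
vectors in the ball of a symmetric norm. Bounding an average over
posteriors by an affine function is a standard device, familiar from the
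concave envelopes of Bayesian persuasion \cite{KG}.

The interval construction in Lemma~\ref{lem:channel} is Madow's
systematic sampling \cite{Madow}, known in scheduling as McNaughton's
wrap-around rule \cite{McN}. It is recalled for the same purpose in
\cite{Barnes}, and we claim no novelty for it.

\section{Model}\label{sec:model}

The secret $X$ takes values in $\XX=\{1,\dots,n\}$ and has a known prior
$p(1)\ge\dots\ge p(n)>0$. The designer chooses a discrete output
alphabet and a channel $p(y|x)$. The \emph{pre-image} of an output $y$
is $\{x:p(y|x)>0\}$. Given $1\le k<n$, a channel is \emph{feasible} if
all its pre-images have at most $k$ elements. We write
$p_{X|y}=(p(x|y))_{x\in\XX}$ for the posterior, and sums over $y$ run
over the outputs with $p(y)>0$. The set of probability vectors of length
$k$ is $\Delta_k$.

\subsection{Generalised entropies}
Following \cite{KM}, an \emph{entropy} has the form
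\begin{equation}\label{eq:entropy}
H(p)=\eta(F(p)),\quad
H(X|Y)=\eta\Big(\sum_y p(y)F(p_{X|y})\Big).
\end{equation}
Here $F$ is a bounded real function of probability vectors that is
\emph{symmetric} (unchanged by permuting entries) and \emph{expansible}
(unchanged by appending zeros). The pair is also \emph{core-concave}:
either $\eta$ is increasing and $F$ is concave, or $\eta$ is decreasing
and $F$ is convex. Replacing $F$ by $-F$ and $\eta(x)$ by $\eta(-x)$
turns the second case into the first, so we assume the first throughout.
Monotonicity need not be strict.

The leakage is $H(X)-H(X|Y)$, and its first term does not depend on the
channel. The task is therefore the following.

\begin{framed}
\noindent\textbf{Given:} the prior $p$ and the cap $k$.

\smallskip
\noindent\textbf{Goal:} a feasible channel that maximises $H(X|Y)$ for
all entropies \eqref{eq:entropy} simultaneously.
\end{framed}

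\subsection{Supporting hyperplanes}
We use one textbook fact \cite[Theorem~23.4]{Rock}. \emph{If $f$ is a
real-valued concave function on a convex set $K\subseteq\RR^d$ and $z_0$
lies in the relative interior of $K$, then some affine function $\ell$
satisfies $f\le\ell$ on $K$ and $f(z_0)=\ell(z_0)$.} On $\Delta_k$ every
affine function can be written as $z\mapsto c\cdot z$, because the
entries of $z$ sum to one.

\section{Analysis}\label{sec:analysis}

The designer would like each output to leave $k$ equally likely
candidates. Some secrets, called \emph{giants} in \cite{KM}, are too
probable for that. They will keep their prior probabilities, and the
remaining mass will be levelled over the remaining places. Formally, let
\begin{equation}\label{eq:jstar}
j^*:=\min\Big\{1\le j\le k:\
p(j)\le\frac{\sum_{i=j}^n p(i)}{k-j+1}\Big\},
\end{equation}
which exists because $j=k$ qualifies. The giants are the first
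$m:=j^*-1$ secrets. Put
\begin{gather*}
t:=\frac{1}{k-m}\sum_{i>m}p(i),\\
\pi:=\big(p(1),\dots,p(m),t,\dots,t\big)\in\Delta_k .
\end{gather*}
By \eqref{eq:jstar}, $p(m+1)\le t$. If $m\ge1$, then $j=m$ fails the
test in \eqref{eq:jstar}, so $(k-m+1)p(m)>p(m)+(k-m)t$, that is,
$p(m)>t$. Thus
\begin{equation}\label{eq:level}
p(i)>t\ \text{ for } i\le m,\qquad p(i)\le t\ \text{ for } i>m.
\end{equation}
In particular, the entries of $\pi$ are positive and non-increasing. Let
$\MM$ be the family of $k$-element subsets of $\XX$ that contain all the
giants.

\begin{thm}[Khouzani and Malacaria \cite{KM}]\label{thm:main}
For every entropy of the form \eqref{eq:entropy}:
\begin{itemize}
\item[A.] The maximum of $H(X|Y)$ over feasible channels is $H(\pi)$.
\item[B.] Algorithm~\ref{alg} can always be carried out, and any channel
it returns is feasible and attains this maximum. As the algorithm does
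not refer to $H$, its optimality is metric-invariant.
\end{itemize}
\end{thm}

\begin{algorithm}[h]
\caption{The channel of \cite{KM}}\label{alg}
\begin{algorithmic}[1]
\State Compute $m$, $t$ and $s_i:=\min\{p(i),t\}$ for $i\in\XX$.
\State Choose any $v_M\ge0$, $M\in\MM$, such that
\begin{equation}\label{eq:system}
\sum_{M\ni i}v_M=p(i)\qquad\text{for all } i>m.
\end{equation}
\State For each $M\in\MM$ create an output $y_M$, with
$p(y_M|i):=v_M/s_i$ if $i\in M$, and $p(y_M|i):=0$ otherwise.
\end{algorithmic}
\end{algorithm}

By \eqref{eq:level}, Step~3 divides by $t$ for a giant and by $p(i)$ for
any other secret, so it is exactly Steps~3--5 of
\cite[Algorithm~1]{KM}.

For a small example, take $k=3$ and $p=(0.4,0.2,0.15,0.15,0.1)$. Then
$m=1$, $t=0.3$ and $\pi=(0.4,0.3,0.3)$. One solution of
\eqref{eq:system} has $v_{\{1,2,3\}}=0.05$, $v_{\{1,2,4\}}=0.15$,
$v_{\{1,3,5\}}=0.1$ and all other weights zero. It gives the channel
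\begin{center}\small
\begin{tabular}{cccc}
\toprule
$x$ & $y_{\{1,2,3\}}$ & $y_{\{1,2,4\}}$ & $y_{\{1,3,5\}}$\\
\midrule
1 & $1/6$ & $1/2$ & $1/3$\\
2 & $1/4$ & $3/4$ & $0$\\
3 & $1/3$ & $0$ & $2/3$\\
4 & $0$ & $1$ & $0$\\
5 & $0$ & $0$ & $1$\\
\bottomrule
\end{tabular}
\end{center}
in which each output has posterior $\pi$ on its pre-image.

The theorem is the conjunction of a bound and its attainment.

\begin{lem}\label{lem:bound}
Every feasible channel has $H(X|Y)\le H(\pi)$.
\end{lem}

\begin{lem}\label{lem:channel}
System \eqref{eq:system} has a non-negative solution, and every such
solution gives a feasible channel with $H(X|Y)=H(\pi)$.
\end{lem}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:bound}]
Consider the set of linear upper bounds for $F$,
\[
\CC:=\{c\in\RR^k: F(z)\le c\cdot z\ \text{ for all } z\in\Delta_k\}.
\]
It is convex, and it is closed under permuting entries because $F$ is
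symmetric. Since $\pi$ has positive entries, a supporting hyperplane at
$\pi$ gives a $c\in\CC$ with $c\cdot\pi=F(\pi)$.

Sort $c$ into non-decreasing order, and then replace its last $k-m$
entries by their mean. The result is an average of permutations of $c$,
so it lies in $\CC$. Sorting does not increase $c\cdot\pi$, since
exchanging $c_i>c_j$ with $i<j$ changes it by
$(c_j-c_i)(\pi_i-\pi_j)\le0$. Averaging does not change it, since the
last $k-m$ entries of $\pi$ are equal. Call the new vector $c$ again, so
that $c\cdot\pi\le F(\pi)$, and define $c_x:=c_k$ for $k<x\le n$. Then
\[
c_1\le\dots\le c_{m+1}=\dots=c_n .
\]

For an output $y$, choose secrets $x_1<\dots<x_k$ that include its
pre-image. By symmetry and expansibility, $F(p_{X|y})$ is the value of
$F$ at $(p(x_i|y))_{i\le k}\in\Delta_k$. Also $x_i\ge i$, so
$c_i\le c_{x_i}$. Hence
\begin{equation}\label{eq:key}
F(p_{X|y})\le\sum_{i=1}^k c_i\,p(x_i|y)\le\sum_{x=1}^n c_x\,p(x|y).
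\end{equation}
Average over $y$ and use $\sum_{x>m}p(x)=(k-m)t$:
\[
\sum_y p(y)F(p_{X|y})\le\sum_{x=1}^n c_x\,p(x)
=\sum_{i=1}^k c_i\pi_i\le F(\pi).
\]
Applying $\eta$ gives the claim.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:channel}]
By \eqref{eq:level}, $\sum_i s_i=kt$. Cut $[0,kt)$ into consecutive
half-open intervals $I_1,\dots,I_n$ of lengths $s_1,\dots,s_n$. For
$u\in[0,t)$, let $M(u)$ be the set of indices of the intervals that
contain one of the points
\[
u,\ u+t,\ \dots,\ u+(k-1)t .
\]
As $s_i\le t$, no interval contains two of them, so $|M(u)|=k$. The set
$\{u:i\in M(u)\}$ is $I_i$ reduced modulo $t$. It has length $s_i$, and
for a giant it is all of $[0,t)$. So $M(u)\in\MM$, and the lengths $v_M$
of the sets $\{u:M(u)=M\}$ solve \eqref{eq:system}.

Now let $v$ be any non-negative solution. Adding the equations
\eqref{eq:system} counts each $v_M$ exactly $k-m$ times, so
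$\sum_M v_M=t$. Thus $\sum_{M\ni i}v_M=s_i$ for every $i$, giants
included, and Step~3 defines a channel. It is feasible because the
pre-image of $y_M$ lies in $M$. For $i\in M$,
\[
p(i)\,p(y_M|i)=\frac{v_M\,p(i)}{\min\{p(i),t\}}
=\frac{v_M}{t}\max\{p(i),t\}.
\]
By \eqref{eq:level}, the numbers $\max\{p(i),t\}$, $i\in M$, are the
entries of $\pi$. So every posterior is $\pi$ with zeros inserted, and
$H(X|Y)=\eta(F(\pi))=H(\pi)$.
\end{IEEEproof}

This proves Theorem~\ref{thm:main}. The construction also makes it
unnecessary to run a linear solver on the $\binom{n-m}{k-m}$ unknowns of
Step~2.

\begin{corr}
The intervals $I_1,\dots,I_n$ give an explicit metric-invariant optimal
channel that uses at most $n-m$ outputs.
\end{corr}
\begin{IEEEproof}
The set $M(u)$ changes only when $u$ is congruent modulo $t$ to the left
endpoint of some $I_i$. The first $m+1$ of these $n$ endpoints are
congruent to $0$, so the residues cut $[0,t)$ into at most $n-m$ pieces.
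\end{IEEEproof}

In \cite{KM}, this count arises from Carath\'eodory's theorem.

\section{Departure From Probability Vectors: Extension to Signed
Sparsification}\label{sec:signed}

The posterior of a feasible channel is a random vector with mean $p$ and
at most $k$ non-zero entries. Barnes et al.\ \cite{Barnes} call any such
random vector $Q$ in $\RR^n$ an \emph{unbiased sparsification} of $p$.
They minimise $\EE D(Q)$, where $D(q)=\Phi(q)+\alpha\cdot q$ and $\Phi$
is convex and symmetric. Their solution takes as its values permutations
of $\bar\pi:=(\pi,0,\dots,0)\in\RR^n$. They prove it optimal among
non-negative sparsifications, and conjecture in
\cite[Section~IV]{Barnes} that it stays optimal when negative entries
are allowed. Our argument confirms this for all such $D$ defined on
$\RR^n$.

\begin{prop}\label{prop:signed}
Let $F:\RR^n\to\RR$ be concave and symmetric. Let $Q$ be an integrable
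random vector with $\EE Q=p$ that has at most $k$ positive entries
almost surely. Then $\EE F(Q)\le F(\bar\pi)$, where the left side may be
$-\infty$.
\end{prop}
\begin{IEEEproof}
Take an affine bound $F(z)\le a+c\cdot z$ on $\RR^n$ that is tight at
$\bar\pi$. Keeping $a$ fixed, sort $c$ and average its entries in
positions $m+1,\dots,k$. As in Lemma~\ref{lem:bound}, the bound remains
valid, $c$ is non-decreasing, and $a+c\cdot\bar\pi\le F(\bar\pi)$. Put
$d_i:=\min\{c_i,c_k\}$. Then $d$ is non-decreasing and
$d\cdot p=c\cdot\bar\pi$.

Let $q$ have at most $k$ positive entries, and let $q^\downarrow$ be its
non-increasing rearrangement. Then
\[
F(q)=F(q^\downarrow)\le a+c\cdot q^\downarrow
\le a+d\cdot q^\downarrow\le a+d\cdot q .
\]
The second inequality holds because $c$ and $d$ differ only in positions
$i>k$, where $c_i\ge d_i$ and $q^\downarrow_i\le0$. The third follows by
exchanging pairs of entries, as in the sorting step of
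Lemma~\ref{lem:bound}. Taking expectations gives
$\EE F(Q)\le a+d\cdot p\le F(\bar\pi)$.
\end{IEEEproof}

With $F=-\Phi$ we obtain $\EE D(Q)\ge\Phi(\bar\pi)+\alpha\cdot p$, which
is the value attained in \cite{Barnes}. A positive vector $p$ of any
total mass, as allowed there, reduces to our case by rescaling.

\section{Numerical Illustrations}\label{sec:numerics}

We return to $p=(0.4,0.2,0.15,0.15,0.1)$ and $k=3$, with logarithms to
base~2. For Shannon entropy, the supporting hyperplane is Gibbs'
inequality, with $c_i=-\log\pi_i$. For guesswork, guessing in a fixed
order gives $F(z)\le z_1+2z_2+3z_3$, and averaging turns $(1,2,3)$ into
$(1,2.5,2.5)$. For min-entropy, take $F(z)=-\max_i z_i$ and
$\eta(x)=-\log(-x)$, so that $F(z)\le-z_1$. The table lists the
coefficients and the resulting optimum
$H(\pi)=\eta(\sum_x c_x\,p(x))$.

\begin{center}\small
\begin{tabular}{lcccc}
\toprule
Entropy & $c_1$ & $c_2,\dots,c_5$ & $H(\pi)$ & Leakage\\
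\midrule
Shannon & $1.322$ & $1.737$ & $1.571$ & $0.575$\\
Guesswork & $1$ & $2.5$ & $1.9$ & $0.45$\\
Min-entropy & $-1$ & $0$ & $1.322$ & $0$\\
\bottomrule
\end{tabular}
\end{center}

For guesswork, \eqref{eq:key} describes an attack. The adversary tries
the giant first if it lies in the pre-image, and then the other
candidates in random order. Against any feasible channel, this costs one
guess when the secret is the giant and at most $2.5$ on average
otherwise.

\section{Conclusion and Future Work}

Under a cap on the size of the pre-images, one symmetrised supporting
hyperplane bounds every admissible posterior, and systematic sampling
gives a channel that meets the bound. The entropy determines the slope
of the hyperplane, while the point of contact $\pi$ depends only on $p$
and $k$. This accounts for metric invariance.

Metric invariance can fail under other constraints \cite{KM}. In the
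proof of Lemma~\ref{lem:bound}, feasibility is used only to obtain
\eqref{eq:key}. It would be useful to know which other families of
permitted pre-images admit such an inequality, with points of contact
that do not depend on the entropy.

\end{document}
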